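\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theo}[equation]{Theorem}
\newtheorem{Lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem*{ques*}{Question}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\defeq}{\coloneqq}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\emphd}[1]{\textbf{\textit{#1}}}
\DeclareMathOperator{\Var}{Var}
\setlist{topsep=3pt,itemsep=3pt}

\title[Short proofs for balanced independent sets and colorings]{Short proofs for balanced independent sets and colorings of hypergraphs}
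\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a $k$-uniform $k$-partite hypergraph with $n$ vertices in each part.
A set of vertices is balanced if it meets all parts equally.
Dhawan bounded the size of the largest balanced independent set in terms of the average degree, and the number of such sets needed to partition the vertices in terms of the maximum degree.
We give short, self-contained proofs of both theorems, with the same constants and for ranges of $n$ that contain the original ones.
The proofs use only averaging, Jensen's inequality and one variance computation.
In particular, they avoid the Chernoff, Talagrand, Harris and FKG inequalities, and the perfect matching theorem of Aharoni, Georgakopoulos and Spr\"ussel.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Throughout, $k \geq 2$ is fixed and
\[r \defeq k-1.\]
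Logarithms are natural, and $[q] \defeq \set{1,\ldots,q}$.
By a \emph{$k$-partite hypergraph} we mean a finite hypergraph $H = (V,E)$ with a partition $V = V_1 \cup \cdots \cup V_k$ such that every edge is a \emph{transversal}, that is, a set with exactly one vertex in each part.
It is \emph{$n$-balanced} when all parts have size $n$.
The \emph{degree} of a vertex is the number of edges through it, two distinct vertices are \emph{neighbors} if they lie in a common edge, and a set of vertices is \emph{independent} if it contains no edge.
Both $V_1$ and $V \setminus V_1$ are independent, so questions about independent sets and colorings become interesting only when every part has to take its share.

\begin{defn}
A set of vertices is \emphd{balanced} if it has the same number of vertices in every part.
The \emphd{balanced independence number} $\alpha_b(H)$ is the largest $s$ for which some independent set has exactly $s$ vertices in every part.
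\end{defn}

\begin{defn}
The \emphd{balanced chromatic number} $\chi_b(H)$ is the least $q$ for which $V$ can be partitioned into $q$ balanced independent sets, and is infinite if there is no such partition.
\end{defn}

For bipartite graphs of maximum degree $\Delta$, Axenovich, Sereni, Snyder and Weber \cite{ASSW} showed that the smallest possible value of $\alpha_b$ has order $n\log\Delta/\Delta$ when $n$ is large.
Chakraborti \cite{Cha} raised the constant in their lower bound from $1/2$ to $1-\eps$, and replaced the maximum degree by the average degree.
Dhawan \cite{Dha} then treated all uniformities.
Here is the first of his two theorems, in the form that we prove.

\begin{theo}[{cf.\ \cite[Theorem 1.5]{Dha}}]\label{theo:independent}
Let $0 < \eps \leq 1/2$, and let $\Delta$ and $D$ be integers that are large enough in terms of $\eps$ and $k$.
\begin{enumerate}[label=\textup{(I\arabic*)}]
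\item\label{item:upper} For every $n \geq 1$, some $n$-balanced $k$-partite hypergraph $H$ of maximum degree at most $\Delta$ satisfies
\[\alpha_b(H) < \left(\frac{k}{k-1}\cdot\frac{\log\Delta}{\Delta}\right)^{1/(k-1)} n.\]
\item\label{item:lower} If $n \geq (4/\eps)\,D^{1/(k-1)}(\log D)^{1-1/(k-1)}$, then every $n$-balanced $k$-partite hypergraph $H$ with at most $Dn$ edges satisfies
\[\alpha_b(H) \geq \left(\frac{1-\eps}{k-1}\cdot\frac{\log D}{D}\right)^{1/(k-1)} n.\]
\end{enumerate}
\end{theo}

In \cite{Dha}, part \ref{item:upper} has $k+\eps$ in the numerator and assumes $n \geq \Delta^{1/(k-1)}$, and part \ref{item:lower} has an unspecified constant $C(\eps,k)$ in place of $4/\eps$.
The restriction $\eps \leq 1/2$ loses nothing, since the conclusion gets stronger as $\eps$ decreases.

The original proofs make independent random choices and then control degrees and set sizes by tail bounds.
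We make choices for which these quantities are right automatically.
For \ref{item:upper} we take a union of $\Delta$ random perfect matchings.
This is a standard model, and the related configuration model was used for bipartite graphs in \cite{ASSW}.
For \ref{item:lower} we keep the vertices of lowest degree in all but two of the parts, and apply the classical count of K\H{o}v\'ari, S\'os and Tur\'an \cite{KST} to the last two.

Balanced colorings were studied by Feige and Kogan \cite{FK}, who proved that $\chi_b = O(\Delta/\log\Delta)$ for large $n$-balanced bipartite graphs.
Chakraborti \cite{Cha} reduced the implied constant to $1+\eps$.
Dhawan's second theorem, which is the harder of the two, extends this to hypergraphs.

\begin{theo}[{cf.\ \cite[Theorem 1.7]{Dha}}]\label{theo:color}
Let $\eps > 0$, and let $\Delta$ be large enough in terms of $\eps$ and $k$.
If $n \geq \Delta^{4+1/(k-1)}$, then every $n$-balanced $k$-partite hypergraph $H$ of maximum degree at most $\Delta$ satisfies
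\[\chi_b(H) \leq \left((k-1+\eps)\frac{\Delta}{\log\Delta}\right)^{1/(k-1)}.\]
\end{theo}

The hypothesis in \cite{Dha} is $n \geq C\Delta^{5+1/(k-1)}\log\Delta$.
We start from the random coloring of \cite{Cha,Dha}: all parts but the last are colored uniformly, and each vertex of the last part picks a color that is still available to it.
The simplification comes from three changes to the rest of the argument.
\begin{itemize}
\item \emph{Completing the coloring.}
In \cite{Dha}, vertices are uncolored selectively so that the uncolored hypergraph has small degree.
That hypergraph is then colored greedily along a perfect matching of its complement, which is supplied by \cite{AGS}.
We show that \emph{every} partial balanced coloring that misses at most $n/(2\Delta+2)$ vertices per part can be completed by a single exchange, at the cost of two colors.
\item \emph{Balancing the classes.}
The exchange needs no information about individual color classes.
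It is therefore enough to bound the expectation of one random variable, the total error.
A variance computation does this, in place of the Chernoff and Talagrand inequalities.
\item \emph{Finding an available color.}
We reveal the color classes one at a time, and stop after a small fraction of them.
Whatever has been seen so far, Jensen's inequality shows that the next color has a fair chance of being available.
This replaces the Harris and FKG inequalities.
\end{itemize}

The closest precedent for the exchange is one case of Chakraborti's proof for graphs \cite[\S4]{Cha}.
When all classes have nearly equal sizes and $O(n/\Delta^2)$ vertices are uncolored, that proof finishes with one new color, by taking non-neighbors of the uncolored vertices from each class.
It is also suggested in \cite[\S6]{Cha} that a strong coupon collector estimate would make this case sufficient for graphs.
The device of crossing two sets between $V_1$ and $V_2$ was used by Dhawan and Wang \cite[\S3]{DW}, extending a result of \cite{FK}, to show that $\chi_b(H) \leq 2$ when $H$ has fewer than $n$ edges.

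Our range of $n$ in Theorem~\ref{theo:color} is not optimal.
For $k=2$, it is noted in \cite{Dha} that Chakraborti's argument works for $n \geq C\Delta^2\log\Delta$.
In particular, we do not settle the following problem.

\begin{ques*}[\cite{Dha}]
Does a bound like that of Theorem~\ref{theo:color} hold when $n$ is as small as $\Delta^{O(1/(k-1))}$?
\end{ques*}

The exchange lemma is in \S\ref{sec:prelim}.
Theorems~\ref{theo:independent} and~\ref{theo:color} are proved in \S\ref{sec:indep} and \S\ref{sec:color}, which can be read independently of each other.

\section{Preliminaries}\label{sec:prelim}

The following exchange lemma is the only combinatorial ingredient of Theorem~\ref{theo:color}.
The empty set counts as a balanced independent set.

\begin{Lemma}\label{lemma:exchange}
Let $H$ be an $n$-balanced $k$-partite hypergraph of maximum degree at most $\Delta$.
Suppose that $q$ disjoint balanced independent sets leave exactly $m$ vertices of each part uncovered, where $m \leq n/(2\Delta+2)$.
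Then $\chi_b(H) \leq q+2$.
\end{Lemma}

\begin{proof}
Let $U_i$ be the set of uncovered vertices of $V_i$.
Split each of the $q$ sets into transversals, which gives $n-m$ disjoint transversals in all.
At most $\Delta m$ vertices of $V_2$ have a neighbor in $U_1$, and at most $\Delta m$ vertices of $V_1$ have a neighbor in $U_2$.
As $n-m-2\Delta m \geq m$, we can choose $m$ of the transversals that avoid all these vertices.
Let $W_i$ be the set of vertices of $V_i$ in the chosen transversals.

Remove the chosen transversals from the $q$ sets, which stay balanced and independent.
The vertices that are now uncovered form the two balanced sets
\[U_1 \cup W_2 \cup \cdots \cup W_k \qquad\text{and}\qquad W_1 \cup U_2 \cup \cdots \cup U_k.\]
The first is independent because no edge meets both $U_1$ and $W_2$, and the second because no edge meets both $W_1$ and $U_2$.
\end{proof}

Our one probabilistic tool is Jensen's inequality: $\E[f(X)] \geq f(\E[X])$ whenever $f$ is convex and $X$ takes finitely many real values.
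Asymptotic notation refers to $\Delta \to \infty$ or $D \to \infty$ with $\eps$ and $k$ fixed, and is uniform in $n$ and $H$.

\section{Proof of Theorem~\ref{theo:independent}}\label{sec:indep}

We treat \ref{item:upper} and \ref{item:lower} in turn.

\subsection{Upper Bound}

Set
\[p \defeq \left(\frac{k\log\Delta}{r\Delta}\right)^{1/r}, \qquad s \defeq \lceil pn \rceil.\]
For large $\Delta$ we have $\mathrm{e}\,\Delta^{-1/r} < p \leq 1$, and in particular $1 \leq s \leq n$.
Take independent uniformly random bijections $\pi_i \colon V_k \to V_i$ for $i \in [r]$, and let $M$ be the perfect matching with edges $\set{\pi_1(v),\ldots,\pi_r(v),v}$ for $v \in V_k$.
The next lemma is an instance of the negative dependence of sampling without replacement (see \cite{JP}), and we prove it directly.

\begin{Lemma}\label{lemma:matching}
If $A$ is a fixed set with $s$ vertices in each part, then
\[\P[A \text{ contains no edge of } M] \leq (1-p^r)^s.\]
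\end{Lemma}

\begin{proof}
The sets $R_i \defeq \pi_i^{-1}(A \cap V_i)$ are independent uniformly random $s$-subsets of $V_k$.
With $R \defeq R_1 \cap \cdots \cap R_r$, the event in question is that $R$ misses $A \cap V_k$.

Fix $T \subseteq V_k$ and $v \in V_k \setminus T$.
In each $R_i$ that does not contain $v$, replace a uniformly random element by $v$.
By symmetry, the resulting sets are distributed as $R_1,\ldots,R_r$ conditioned on $v \in R$.
No set has gained an element of $T$, so $\P[R \cap T = \emptyset \mid v \in R] \geq \P[R \cap T = \emptyset]$.
Since $\P[v \in R] = (s/n)^r \geq p^r$, we get
\[\P[R \cap (T \cup \set{v}) = \emptyset] = \P[R \cap T = \emptyset] - \P[R \cap T = \emptyset,\ v \in R] \leq (1-p^r)\,\P[R \cap T = \emptyset].\]
Now start with $T = \emptyset$ and add the $s$ vertices of $A \cap V_k$ one at a time.
\end{proof}

Let $H$ be the union of $\Delta$ independent copies of $M$, so that its maximum degree is at most $\Delta$.
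The expected number of independent sets with $s$ vertices in each part is at most
\[\binom{n}{s}^k(1-p^r)^{s\Delta} \leq \left((\mathrm{e}/p)^k\exp(-p^r\Delta)\right)^s = \left(\frac{\mathrm{e}\,\Delta^{-1/r}}{p}\right)^{ks} < 1.\]
Hence some outcome has $\alpha_b(H) \leq s-1 < pn$, which proves \ref{item:upper}. \qed

\subsection{Lower Bound}

This time, set
\[p \defeq \left(\frac{(1-\eps)\log D}{rD}\right)^{1/r}, \qquad s \defeq \lceil pn \rceil, \qquad x \defeq \frac{D\,(s/n)^{r-1}}{n-s}.\]
As $(1-\eps)/r \geq 2^{-r}$, the hypothesis on $n$ gives $s \geq pn \geq (2/\eps)\log D$.
It follows that $s/n = (1+o(1))p = o(1)$, and so, for large $D$,
\begin{equation}\label{eq:x}
sx = \frac{D\,(s/n)^r}{1-s/n} = (1-\eps+o(1))\frac{\log D}{r} \qquad\text{and}\qquad x \leq \frac{\log D}{s} \leq \frac{\eps}{2}.
\end{equation}
Choose sets $A_i \subseteq V_i$ as follows.
\begin{enumerate}[label=\textup{(\textbf{Ind\arabic*})},leftmargin=*]
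\item\label{step:trim} For $i = 1,\ldots,r-1$ in turn, let $A_i$ consist of $s$ vertices of $V_i$ of lowest current degree, and delete all edges that meet $V_i \setminus A_i$.
(For $k=2$ there is nothing to do.)
\item Let $A_r$ be a uniformly random $s$-subset of $V_r$.
\item Let $A_k$ consist of the vertices of $V_k$ that lie in no surviving edge meeting $A_r$.
\end{enumerate}
The set $A_1 \cup \cdots \cup A_k$ is independent in $H$, and it has exactly $s$ vertices in each of $V_1,\ldots,V_r$.

\begin{Lemma}\label{lemma:last}
$\E[|A_k|] \geq pn$.
\end{Lemma}

\begin{proof}
Let $d_v$ be the number of surviving edges through $v \in V_k$.
Each round of \ref{step:trim} keeps at most an $s/n$ fraction of the edges, so the average of $d_v/(n-s)$ over $v \in V_k$ is at most $x$.

Draw the elements of $A_r$ one at a time.
Each is uniform among more than $n-s$ vertices, of which at most $d_v$ share a surviving edge with $v$.
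Hence $\P[v \in A_k] \geq f(d_v/(n-s))$, where $f(y) \defeq (\max\set{0,1-y})^s$.
As $f$ is convex and non-increasing, Jensen's inequality gives
\[\frac{\E[|A_k|]}{n} \geq (1-x)^s \geq \exp\left(-\frac{sx}{1-x}\right) \geq D^{-(1-\eps/2)/r} \geq p\]
for large $D$.
The third inequality uses \eqref{eq:x} and $1-\eps < (1-\eps/2)^2$.
\end{proof}

Since $|A_k|$ is an integer, some outcome has $|A_k| \geq s$.
Keeping $s$ vertices of $A_k$ shows that $\alpha_b(H) \geq s \geq pn$, which proves \ref{item:lower}. \qed

\section{Proof of Theorem~\ref{theo:color}}\label{sec:color}

Set
\[q \defeq \left\lfloor\left(\frac{(r+\eps)\Delta}{\log\Delta}\right)^{1/r}\right\rfloor - 2, \qquad p \defeq \left(\frac{\log\Delta}{(r+\eps/2)\Delta}\right)^{1/r}, \qquad t \defeq \lfloor q - 1/p \rfloor.\]
We must show that $\chi_b(H) \leq q+2$.
Since $qp$ tends to a constant larger than $1$, we have $t = \Theta(q) = \Delta^{1/r-o(1)}$.
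Define a random map $\phi \colon V \to [q]$ in two steps.
\begin{enumerate}[label=\textup{(\textbf{Col\arabic*})},leftmargin=*]
\item Give the vertices of $V_1 \cup \cdots \cup V_r$ independent uniformly random colors.
Let $S_c$ be the set of those that receive color $c$.
\item For $v \in V_k$, let $L(v)$ be the set of colors $c$ for which no edge $e \ni v$ has $e \setminus \set{v} \subseteq S_c$.
Independently for each $v$, choose $\phi(v)$ uniformly from $L(v)$, or from $[q]$ if $L(v)$ is empty.
\end{enumerate}
Let
\[B \defeq \set{v \in V_k : L(v) = \emptyset} \qquad\text{and}\qquad X_{i,c} \defeq |\phi^{-1}(c) \cap V_i|.\]
By the definition of $L(v)$, each set $\phi^{-1}(c) \setminus B$ is independent.
The next two lemmas show that, on average, $B$ is small and $X_{i,c}$ is close to $n/q$.

\begin{Lemma}\label{lemma:empty}
$\E[|B|] \leq n/\Delta^2$.
\end{Lemma}

\begin{proof}
Fix $v \in V_k$ and $c \in [t]$.
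Condition on any outcome of $S_1,\ldots,S_{c-1}$; these sets determine $L(v) \cap [c-1]$.
The vertices of $V_1 \cup \cdots \cup V_r$ still belong to $S_c$ independently, each with probability either $0$ or $1/(q-c+1) \leq p$.

Reveal $S_c$ on $V_1 \cup \cdots \cup V_{r-1}$, and let $Y$ count the edges through $v$ whose vertices in these $r-1$ parts all lie in $S_c$.
(For $k=2$, this is the degree of $v$.)
Under our conditioning on $S_1,\ldots,S_{c-1}$, the mean of $Y$ is at most $\Delta p^{r-1}$.
The edges counted by $Y$ contain at most $Y$ vertices of $V_r$.
With probability at least $(1-p)^Y$ none of these vertices lies in $S_c$, and then $c \in L(v)$.
Jensen's inequality for the convex decreasing function $y \mapsto (1-p)^y$ now gives
\[\P[c \in L(v) \mid S_1,\ldots,S_{c-1}] \geq \theta, \qquad\text{where}\quad \theta \defeq (1-p)^{\Delta p^{r-1}} = \Delta^{-1/(r+\eps/2)-o(1)}.\]
Applying this for $c = 1,\ldots,t$ in turn, we get $\P[v \in B] \leq (1-\theta)^t \leq \exp(-\theta t)$.
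Finally, $\theta t = \Delta^{1/r-1/(r+\eps/2)-o(1)} \geq 2\log\Delta$ for large $\Delta$.
\end{proof}

\begin{Lemma}\label{lemma:variance}
For all $i \in [k]$ and $c \in [q]$, we have $\E\big[|X_{i,c} - n/q|\big] \leq \Delta\sqrt{kn/q}$.
\end{Lemma}

\begin{proof}
The procedure treats all colors alike, so each $\phi(v)$ is uniform on $[q]$ and $\E[X_{i,c}] = n/q$.
The color of a vertex of $V_k$ depends only on the colors of its neighbors and on its own random choice.
Hence two distinct vertices of $V_i$ have independent colors unless $i=k$ and they have a common neighbor.
A vertex of $V_k$ has at most $r\Delta$ neighbors, and each of these has at most $\Delta$ neighbors in $V_k$.
So at most $(1+r\Delta^2)n \leq k\Delta^2 n$ ordered pairs $(u,v) \in V_i^2$, including those with $u=v$, have dependent colors.
Each such pair contributes at most $\P[\phi(u)=\phi(v)=c] \leq 1/q$ to the variance of $X_{i,c}$, and the other pairs contribute nothing.
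Therefore
\[\E\big[|X_{i,c} - n/q|\big]^2 \leq \Var[X_{i,c}] \leq k\Delta^2 n/q. \qedhere\]
\end{proof}

To finish, consider the total error
\[Z \defeq |B| + \sum_{c \in [q]}\sum_{i \in [k]}|X_{i,c} - n/q|.\]
Since $q = o(\Delta^{1/r})$ and $n \geq \Delta^{4+1/r}$, Lemmas~\ref{lemma:empty} and~\ref{lemma:variance} give
\[\E[Z] \leq \frac{n}{\Delta^2} + kq\Delta\sqrt{\frac{kn}{q}} = \frac{n}{\Delta}\left(\frac{1}{\Delta} + \sqrt{\frac{k^3q\Delta^4}{n}}\right) = o\left(\frac{n}{\Delta}\right).\]
For large $\Delta$ we may thus fix an outcome with $Z \leq n/(2\Delta+2)$.
For each color $c$, the independent set $\phi^{-1}(c) \setminus B$ has at least
\[\frac{n}{q} - |B \cap \phi^{-1}(c)| - \sum_{i \in [k]}|X_{i,c} - n/q|\]
vertices in every part, and hence so does a largest balanced subset $I_c$ of it.
Summing over $c$, we see that the disjoint balanced independent sets $I_1,\ldots,I_q$ cover at least $n-Z$ vertices of each part.
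Lemma~\ref{lemma:exchange} now gives $\chi_b(H) \leq q+2$, which proves Theorem~\ref{theo:color}. \qed

\end{document}
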